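# The mixing profile of the Fleming–Viot particle system on the cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corujo studied the Fleming–Viot system of $N$ asymmetric random walks on the $K$-cycle with uniform killing. He asked for non-asymptotic bounds on its convergence to equilibrium, and whether it has a cutoff. We determine its total variation distance to equilibrium up to absolute multiplicative constants, at all times and for all parameters. We also find the limit profile, with a uniform error bound, and show that cutoff occurs if and only if an explicit effective population size diverges. The profile follows from a Gaussian approximation valid for every finite irreducible jump matrix and every initial configuration.

## 1. Introduction

### 1.1 The model

Let $Q$ be an irreducible rate matrix on a finite set $E$ with $|E|\ge2$. Let $P_t=e^{tQ}$ and let $\pi$ be its stationary law. Fix $N\ge2$ and $r>0$. The process $\eta_t$ records the occupation numbers of $N$ particles on $E$. A particle moves from $x$ to $y\ne x$ at total rate
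$$\eta(x)\big(Q(x,y)+r\,\eta(y)\big).$$
This is the neutral Moran model. With $r=p/(N-1)$ it is the Fleming–Viot system with uniform killing rate $p$. In general it is not reversible, and its stationary law $\nu$ is not explicit. Put $m(\eta)=\eta/N$ and
$$d_\eta(t)=\|\mathbb P_\eta(\eta_t\in\cdot)-\nu\|_{\rm TV},\qquad d(t)=\max_\eta d_\eta(t),\qquad t_{\rm mix}(\varepsilon)=\inf\{t:d(t)\le\varepsilon\}.$$
A sequence of systems has *cutoff* if $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1/4)\to1$ for every $\varepsilon\in(0,1)$.

The *cycle model* of Corujo [5] has
$$E=\mathbb Z_K,\quad K\ge3,\qquad Q(x,x+1)=1,\quad Q(x,x-1)=\theta>0,\qquad r=\frac p{N-1}.$$
For $\xi\in\mathbb Z_K$ write
$$\chi_\xi(x)=e^{2\pi i\xi x/K},\qquad \hat m(\xi)=m(\chi_\xi),\qquad \rho_\xi=2(1+\theta)\sin^2(\pi\xi/K),\qquad \rho=\rho_1 .$$
The character $\chi_\xi$ is an eigenfunction of $Q$, and its eigenvalue has real part $-\rho_\xi$.

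### 1.2 Previous results

- Corujo [5] computed the stationary covariances of the cycle model and proved propagation of chaos uniformly in time. He left open the non-asymptotic convergence of the particle system to $\nu$, and cutoff. Cloez and Corujo [4] later proved uniform propagation of chaos at rate $N^{-1/2}$ for much more general Moran models, with model-dependent constants.
- Corujo [6] found the spectrum for general $Q$. On the cycle this gives $d(t)\asymp e^{-\rho t}$ for large $t$, with unspecified dependence on $N$ and $K$. He also proved a mixing time lower bound when $Q$ has a real nonzero eigenvalue. For parent-independent mutation he proved cutoff, and obtained the total variation profile when there is no interaction.
- Barbour, Brightwell and Luczak [1] proved cutoff with a bounded window for density dependent jump processes near an attracting fixed point. The dimension and the rate functions are fixed, and their theorem does not identify the profile. It essentially covers the existence of cutoff for fixed $K,p,\theta$, which I therefore do not claim as new.

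### 1.3 New results

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. For the cycle model define the *effective population size*
$$n=\frac{N(\rho+r)}{\rho+Nr}.$$
Since $\frac1n=\frac1N+(1-\frac1N)\frac r{\rho+r}$, we have
$$\tfrac12\min\{N,1+\rho/r\}\le n\le\min\{N,1+\rho/r\}.\tag{1}$$

**Theorem 1.** *For the cycle model, the following hold for all $K\ge3$, $N\ge2$, $\theta,p>0$ and $t\ge0$.*

*(a) Sharp exponential ergodicity:*
$$c\min\{1,\sqrt n\,e^{-\rho t}\}\le d(t)\le C\sqrt n\,e^{-\rho t}.$$

*(b) Profile:*
$$\Big|d(t)-\operatorname{erf}\Big(\tfrac12\sqrt n\,e^{-\rho t}\Big)\Big|\le Cn^{-c}.$$
*Moreover, if $\rho t\ge\frac13\log n$, then for every $\eta$, with $m=m(\eta)$,*
$$\Big|d_\eta(t)-\operatorname{erf}\Big(\tfrac12|\hat m(1)|\sqrt n\,e^{-\rho t}\Big)\Big|\le Cn^{-c}.$$

*(c) A sequence of cycle models has cutoff if and only if $n\to\infty$. Equivalently, $N\to\infty$ and $pK^2=o((1+\theta)N)$. In that case*
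$$\rho\,t_{\rm mix}(\varepsilon)=\tfrac12\log n-\log\big(2\operatorname{erf}^{-1}\varepsilon\big)+o(1).$$

For fixed $p$ and $\theta$, cutoff thus occurs exactly when $K=o(\sqrt N)$. It occurs at time $(1+o(1))\frac1{2\rho}\log(N/K^2)$, whereas $N$ independent walks need time $\frac1{2\rho}\log N$.

Part (b) comes from a theorem for arbitrary $Q$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\pi)$, and let $L^2_0$ be the subspace of mean-zero functions. Define
$$q_t(x,y)=\frac{P_t(x,y)}{\pi(y)},\qquad \delta(t)=\max_{x,y}|q_t(x,y)-1|,\qquad S=2r\int_0^\infty P_s^*P_s\,ds\ \text{ on }L^2_0 .$$
For a configuration $\eta$ put
$$v_t=\frac{m(\eta)P_t}{\pi}-1,\qquad D_\eta(t)^2=\big\langle v_t,(N^{-1}+S)^{-1}v_t\big\rangle .$$
Let $\Psi(x)=\operatorname{erf}(x/\sqrt8)$. This is the total variation distance between $\mathcal N(x,1)$ and $\mathcal N(0,1)$.

**Theorem 2.** *Let $Q$ be any finite irreducible rate matrix, and let $\tau\ge\int_0^\infty\delta(s)\,ds$. For $t\ge0$ put $\beta=r\tau+e^{-t/(3\tau)}$. Then for all $N$, $\eta$ and $u>0$,*
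$$d_\eta(t)\ge\Psi(D_\eta(t))-C\beta^{1/6},\qquad d_\eta(t+u\tau)\le\Psi(D_\eta(t))+C\beta^{1/6}+\beta^{1/4}/u .$$

The constant $C$ does not depend on $E$ or $Q$. For fixed $Q$ the time shift can be removed.

**Corollary 3.** *Fix $Q$ and take $\tau=\int_0^\infty\delta$. For all $N,r,\eta,t$,*
$$|d_\eta(t)-\Psi(D_\eta(t))|\le C_Q\,\beta^{1/8}.$$
*Let $-\gamma$ be the largest real part of a nonzero eigenvalue of $Q$. Let $\kappa$ be the largest size of a Jordan block among the eigenvalues with this real part. If $n_0:=(N^{-1}+r)^{-1}\to\infty$, then*
$$t_{\rm mix}(\varepsilon)=\frac{\log n_0}{2\gamma}+\frac{\kappa-1}{\gamma}\log\log n_0+O_{Q,\varepsilon}(1).$$

For example, take parent-independent mutation $Q(x,y)=\gamma\pi(y)$ for $y\ne x$, with $r=p/N$ and all particles initially at $x$. Then
$$D_\eta(t)^2=Ne^{-2\gamma t}\,\frac{\gamma}{\gamma+p}\Big(\frac1{\pi(x)}-1\Big).$$
This extends the total variation profile of [6] from $p=0$ to all $p>0$.

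Finally, an elementary computation gives the optimal form of the propagation of chaos bound of [5]. Let $|\cdot|_2$ be the Euclidean norm on $\mathbb R^K$.

**Proposition 4.** *For the cycle model and every $\eta$,*
$$\sup_{t\ge0}\mathbb E_\eta|m(\eta_t)-m(\eta)P_t|_2^2=\frac1K\sum_{\xi\ne0}\frac{\rho_\xi/N+r}{\rho_\xi+r}\le\frac{K-1}{KN}\Big(1+\frac{p(K+1)}{6(1+\theta)}\Big).$$

For fixed $p,\theta$ the error is therefore $O(K^{1/2}N^{-1/2})$. The bound in [5, Theorem 1.9] has order $K^{3/2}N^{-1/2}$, plus an unspecified remainder.

I have not optimized the constants in Theorems 1 and 2, and those given by the proofs are numerically poor. State-dependent killing is not treated.

### 1.4 Method and credits

Going back a short time in the genealogy leaves few ancestors. Their types are nearly an i.i.d. sample from a nearly Gaussian random density. A likelihood ratio expansion in the style of Le Cam then gives Theorem 2. Theorem 1(a) needs a separate energy estimate on the correlation functions.

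The genealogy is Kingman's coalescent [11]. The entropy comparison of sampling with and without replacement goes back to Stam [14], and its noisy version is studied in [10]. Resampling along ancestral lines is familiar from the noisy voter model [7]. The energy estimate uses Nash's argument [13] and is in the spirit of the $L^2$ hierarchy estimates of [3]. Profiles arising from Gaussian shifts are known for exclusion on the circle [12] and for small-noise diffusions [2].

## 2. Genealogy

Label the particles $X_1,\dots,X_N$. Each moves according to $Q$, and for each ordered pair $i\ne j$, $X_i$ is replaced by $X_j$ at rate $r$.

We only use exchangeable initial laws. Starting from $\eta$ means labelling its particles uniformly at random. Exchangeability is preserved in time, and the stationary law is exchangeable. The total variation distance between two exchangeable laws equals that between the laws of their occupation numbers.

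Let $F_t^k$ be the law of $(X_1,\dots,X_k)$ at time $t$. By exchangeability, replacing one of these coordinates by an $X_j$ with $j>k$ does not change this law. Hence
$$\frac d{dt}F^k_t\Big(\bigotimes_l f_l\Big)=\sum_iF^k_t\Big(Qf_i\otimes\bigotimes_{l\ne i}f_l\Big)+2r\sum_{i<j}\Big[F^{k-1}_t\Big(f_if_j\otimes\bigotimes_{l\ne i,j}f_l\Big)-F^k_t\Big(\bigotimes_lf_l\Big)\Big].\tag{2}$$
This linear system does not involve $N$. So $F^k_t$ evolves as the law of the $k$-particle system with the same $r$.

We also use the graphical form of (2). Trace $k$ labels backwards through the replacement events of a time interval $[s,s']$. Each pair of lineages merges at rate $2r$, and this produces a forest. Given the forest, if it has $j$ trees, the types of its roots have law $F^j_s$. Types then evolve along the edges as independent $Q$-chains.

For two exchangeable initial laws $F,\tilde F$, put $\Delta_k(t)=\|F^k_t-\tilde F^k_t\|_{\rm TV}$ and $\Delta_0=0$. This quantity is nondecreasing in $k$ and nonincreasing in $t$.

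**Lemma 5.** *Let $1\le M<N$.*

*(i) For $t\ge0$ and $u>0$, we have $\Delta_N(t+u)\le\Delta_M(t)+1/(rMu)$.*

*(ii) Suppose $rM(M+1)\ge2$ and $\Delta_M(t)\le Ae^{-at}$ for all $t\ge0$, where $A\ge1$ and $0<a\le1$. Then $\Delta_N(t)\le Ae^{2/(rM)}e^{-at}$ for all $t\ge0$.*

*Proof.* Put $\lambda_k=rk(k-1)$. Duhamel's formula for (2) reads
$$F^k_t=e^{-\lambda_kt}F_0^kP_t^{\otimes k}+\int_0^t\lambda_ke^{-\lambda_ks}F^{k-1}_{t-s}J_kP_s^{\otimes k}\,ds,$$
where $J_k$ is a Markov kernel that duplicates a coordinate. Set $\Delta_k(s)=1$ for $s<0$, and let $T_k$ be independent exponential variables with rates $\lambda_k$. Then $\Delta_k(t)\le\mathbb E\Delta_{k-1}(t-T_k)$. Iterating,
$$\Delta_N(t)\le\mathbb E\Delta_M(t-T),\qquad T=\sum_{k=M+1}^NT_k,\qquad\mathbb ET\le\frac1{rM}.$$
Markov's inequality gives (i). In (ii) all the rates involved are at least $2$, so
$$\mathbb Ee^{aT}\le\prod_{k=M+1}^N(1-1/\lambda_k)^{-1}\le e^{2/(rM)}.\qquad\square$$

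## 3. Two approximations

In Sections 3 and 4.1–4.2 we rescale time so that $\tau=1$. This multiplies $Q$ and $r$ by the same factor and leaves $S$ unchanged. Now $\int_0^\infty\delta\le1$ and $\beta=r+e^{-t/3}$.

The identities
$$q_{s+t}(x,y)-1=\sum_zP_s(x,z)(q_t(z,y)-1)=\sum_z\pi(z)(q_s(x,z)-1)(q_t(z,y)-1)$$
show that $\delta$ is nonincreasing and submultiplicative. Therefore
$$\delta(1)\le1,\qquad\delta(2)\le\tfrac12,\qquad\delta(t)\le2e^{-t/3}\quad(t\ge1).\tag{3}$$

Let $e_x=\mathbf 1_x/\pi(x)-1$, so that $\langle f,e_x\rangle=f(x)$ for $f\in L^2_0$. We have
$$\|P_se_x\|^2=\sum_z\pi(z)q_s(z,x)(q_s(z,x)-1)\le\delta(s),$$
and so $\langle e_x,Se_x\rangle\le2r$. Consequently, for a Gaussian vector $g\sim\mathcal N(0,S)$ in $L^2_0$ and for $f\in L_0^2$,
$$\mathbb Eg(x)^2\le2r,\qquad\operatorname{tr}S\le2r,\qquad\|Sf\|_\infty^2\le2r\langle f,Sf\rangle.\tag{4}$$

### 3.1 Replacing the initial configuration by an i.i.d. sample

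**Lemma 6.** *Suppose $r\le1$. Let $F$ start from $\eta$, and let $\tilde F$ start from $m^{\otimes N}$, where $m=m(\eta)$. Then $\Delta_N(t)\le Ce^{-t/3}$ for all $t\ge0$.*

*Proof.* Let $M=\min\{N,\lceil1/r\rceil\}$, so that $rM\le2$.

*Step 1: $\Delta_k(1)\le2k/N$ for $k\le M$.* We may assume $k\le N/2$. Condition on the forest of $k$ labels over $[0,1]$. Under $F$ the root types are sampled from $\eta$ without replacement. Under $\tilde F$ they are sampled with replacement.

Let $s_j$ be the first branching time of tree $j$, with $s_j=1$ if it does not branch. Let $Y_j$ be its type at time $s_j$. The leaves are obtained from $(Y_j)$ by the same Markov kernel in both systems. Under $\tilde F$ the law of $(Y_j)$ is $\bigotimes_jmP_{s_j}$.

Under $F$, let $m_j$ be the empirical law of the $N-j+1$ particles left after the first $j-1$ roots are drawn. For any function $f$, the variable $m_j(f)$ has mean $m(f)$ and variance
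$$\frac{j-1}{(N-1)(N-j+1)}\operatorname{Var}_m(f)\le\frac{2k}{N^2}m(f^2).$$
It follows that
$$\mathbb E\,\chi^2(m_jP_s\,|\,mP_s)\le\frac{2k}{N^2}\sum_y\frac{m(P_s(\cdot,y)^2)}{mP_s(y)}\le\frac{2k}{N^2}\sum_y\max_xP_s(x,y)\le\frac{2k}{N^2}(1+\delta(s)).$$

Given $Y_1,\dots,Y_{j-1}$, the law of $Y_j$ is the conditional expectation of $m_jP_{s_j}$. Use the chain rule for relative entropy, its convexity, and its bound by $\chi^2$. The relative entropy between the two laws of $(Y_j)$ is then at most $2kN^{-2}\sum_j(1+\delta(s_j))$.

The values $s_j<1$ are distinct merger times, and mergers occur at rate at most $rk^2$. Averaging over the forest gives
$$\mathbb E\sum_j(1+\delta(s_j))\le2k+rk^2\int_0^1\delta(s)\,ds\le4k.$$
Pinsker's and Jensen's inequalities now give $\Delta_k(1)\le2k/N$.

*Step 2: contraction.* By (3), $P_2(x,\cdot)\ge\pi/2$ for all $x$. Consider the forest of $k$ labels over $[s,s+2]$. For each tree with a single leaf, we may with probability $1/2$ draw the leaf from $\pi$ and ignore the root.

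Let $k'$ be the number of roots that are not ignored. Every other tree has at least two leaves, so $\mathbb Ek'\le k/2$. Given the forest and the coin tosses, the leaves are obtained from these $k'$ roots by the same kernel in both systems. Thus $\Delta_k(s+2)\le\mathbb E\Delta_{k'}(s)$.

By induction, $\Delta_k(1+2j)\le2^{-j}\cdot2k/N$ for all $k\le M$. Hence $\Delta_M(t)\le6e^{-t/3}$ for all $t\ge0$. If $M<N$, then $rM\ge1$, and Lemma 5(ii) finishes the proof. $\square$

### 3.2 A nearly Gaussian random density

**Lemma 7.** *Let $t\ge4$. Start from $m^{\otimes N}$, where $m$ is any law on $E$, and put $v=mP_t/\pi-1$. On some probability space there are a random probability density $h$ with respect to $\pi$ and a vector $g\sim\mathcal N(0,S)$ such that*
$$F^k_t=\mathbb E\,(h\pi)^{\otimes k}\quad(k\le N),\qquad\max_x\mathbb E(h(x)-1)^2\le6\beta.$$
*Moreover, $R=h-1-v-g$ satisfies*
$$\mathbb E\langle R,f\rangle^2\le C\beta\langle f,Sf\rangle\quad(f\in L^2_0),\qquad\mathbb E\|R\|^2\le C\beta r .$$

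*Proof.* Let $\mu_s$ be the Wright–Fisher diffusion on the probability measures on $E$, started at $m$. It is a weak solution of
$$d\mu_s(f)=\mu_s(Qf)\,ds+\sqrt{2r}\sum_x\sqrt{\mu_s(x)}\,\big(f(x)-\mu_s(f)\big)\,dB_s(x),$$
where the $B(x)$ are independent Brownian motions. Its existence is standard [8, Chapters 5 and 8].

The covariation rate of $\mu_s(f)$ and $\mu_s(f')$ is $2r\operatorname{Cov}_{\mu_s}(f,f')$. By Itô's formula, $\mathbb E\mu_s^{\otimes k}$ solves (2), so it equals $F^k_s$. Put $h_s=\mu_s/\pi$ and $h=h_t$.

Writing $f_u=P_uf$, we have
$$\mu_t(f)=mP_tf+\sqrt{2r}\int_0^t\sum_x\sqrt{\mu_s(x)}\,\big(f_{t-s}(x)-\mu_s(f_{t-s})\big)\,dB_s(x).\tag{5}$$
Apply this formula at a time $s\ge1$ to $f=\mathbf 1_x/\pi(x)$. Since $(q_u-1)^2\le\delta(u)(q_u+1)$,
$$\operatorname{Var}h_s(x)\le2r\int_0^s\delta(u)\,mP_{s-u}\big(q_u(\cdot,x)+1\big)\,du\le2r(2+\delta(s))\le6r .$$
Also $|\mathbb Eh_s(x)-1|\le\delta(s)$. By (3),
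$$\mathbb E(h_s(x)-1)^2\le6\beta\qquad(s\ge t/2).\tag{6}$$

Extend $B$ independently to negative times, and define $g\in L^2_0$ by
$$\langle g,f\rangle=\sqrt{2r}\int_{-\infty}^t\sum_x\sqrt{\pi(x)}\,f_{t-s}(x)\,dB_s(x),\qquad f\in L^2_0 .$$
Then $g\sim\mathcal N(0,S)$. By (5) and the Itô isometry, $\mathbb E\langle R,f\rangle^2=2r\int_{-\infty}^tI_s\,ds$, where
$$I_s=\mathbb E\sum_x\Big(\mathbf 1_{s\ge0}\sqrt{\mu_s(x)}\big(f_{t-s}(x)-\mu_s(f_{t-s})\big)-\sqrt{\pi(x)}f_{t-s}(x)\Big)^2 .$$

For $s\ge t/2$, use $|\sqrt{h_s}-1|\le|h_s-1|$ and (6) to get
$$I_s\le2\,\mathbb E\,\pi\big((h_s-1)^2f_{t-s}^2\big)+2\,\mathbb E\langle h_s-1,f_{t-s}\rangle^2\le24\beta\|f_{t-s}\|^2 .$$
These times contribute at most $24\beta\langle f,Sf\rangle$.

For $s<t/2$ we have $I_s\le4\|f_{t-s}\|_\infty^2\le4\delta(t-s-1)^2\|f_1\|^2$. Since $\|f_u\|$ is nonincreasing in $u$, we also have $2r\|f_1\|^2\le\langle f,Sf\rangle$. By (3), these times contribute at most $Ce^{-t/3}\langle f,Sf\rangle$.

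This proves the first bound on $R$. Summing it over an orthonormal basis of $L^2_0$ and using (4) proves the second. $\square$

## 4. Proofs of Theorem 2 and Corollary 3

Let $W_1$ be the Wasserstein distance on $\mathbb R$, and let $Z$ be a standard normal variable independent of everything else. We use the mean central limit theorem [9] in the following form. If the $y_i$ are i.i.d. and centred, with $|y_i|\le\zeta$ and $\operatorname{Var}\sum_iy_i=V$, then
$$W_1\Big(\sum_iy_i,\ \sqrt VZ\Big)\le C\zeta.\tag{7}$$

We may assume that $\beta$ is smaller than a suitable absolute constant, since otherwise Theorem 2 is trivial. In particular $r\le\beta\le1$ and $t\ge4$.

Put $m=m(\eta)$ and $v=v_t$. For an integer $1\le M\le N$, to be chosen, define
$$f=(M^{-1}+S)^{-1}v,\qquad a=Sf,\qquad b=f/M,\qquad V_0=M\|b\|^2,\qquad D^2=\langle v,f\rangle .$$
Then
$$v=a+b,\qquad D^2=\langle f,Sf\rangle+V_0,\qquad D\le D_\eta(t),$$
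with $D=D_\eta(t)$ if $M=N$. Since $\|v\|_\infty\le\delta(t)$, (3) and (4) give
$$\|a\|_\infty\le\sqrt{2r}\,D,\qquad\zeta:=\|b\|_\infty\le C\sqrt\beta\,(1+D).\tag{8}$$

### 4.1 The lower bound

Take $M=N$. Since $\Psi(D)\le D$, we may assume $D\ge\beta^{1/6}$. Start from $m^{\otimes N}$ and consider the statistic $L=\sum_{i\le N}b(X_i)$ at time $t$.

By Lemma 7, we may take the $X_i$ to be i.i.d. with law $\mu=h\pi$, given $(h,g)$. Then
$$L=D^2+\langle g,f\rangle+\langle R,f\rangle+\sum_i\big(b(X_i)-\mu(b)\big).$$
The conditional variance $V=N\operatorname{Var}_\mu(b)$ of the last sum satisfies
$$\mathbb E|V-V_0|\le N\pi\big(b^2\,\mathbb E|h-1|\big)+V_0\,\mathbb E\|h-1\|^2\le C\sqrt\beta\,V_0 .$$
Hence $\mathbb E|\sqrt V-\sqrt{V_0}|\le C\sqrt\beta D$. Lemma 7 also gives $\mathbb E|\langle R,f\rangle|\le C\sqrt\beta D$.

Apply (7) conditionally on $(h,g)$, and note that $\langle g,f\rangle+\sqrt{V_0}Z\sim\mathcal N(0,D^2)$. With (8) this yields
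$$W_1(L/D,\ D+Z)\le C\sqrt\beta\,(1+1/D)\le C\beta^{1/3}.$$
The Kolmogorov distance to a normal law of variance one is at most $C\sqrt{W_1}$. Therefore
$$\mathbb P(L>D^2/2)\ge\mathbb P(Z>-D/2)-C\beta^{1/6}.$$

Now keep the same $f$ and $b$, but start from $\pi^{\otimes N}$ and use a time $t'\ge t$. The term $D^2$ disappears from $L$, and all the error bounds remain valid. Letting $t'\to\infty$ gives
$$\nu(L>D^2/2)\le\mathbb P(Z>D/2)+C\beta^{1/6}.$$
Subtract the two inequalities and apply Lemma 6. This gives $d_\eta(t)\ge\Psi(D)-C\beta^{1/6}$.

### 4.2 The upper bound

Since $1-\Psi(x)\le4/x^2$, we may assume $D_\eta(t)\le\beta^{-1/12}$. Take
$$M=\min\{N,\lceil\beta^{-1/4}/r\rceil\}.$$
Then $rM\le2\beta^{-1/4}$ and $D\le\beta^{-1/12}$. For small $\beta$, (8) gives $\zeta\le1/4$.

For $w\in L^2_0$, let $\tilde w$ be its pointwise truncation to $[-\frac14,\frac14]$. Put $H[w]=1+\tilde w-\pi(\tilde w)$, which is a probability density. Using $|w-\tilde w|\le w^2$, we obtain
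$$H[w]\ge\tfrac12,\qquad\|H[w]-1-w\|\le\|w^2\|,\qquad|H[w]-1|\le|w|+\pi(|w|).\tag{9}$$

Define two laws for $(w,X_1,\dots,X_M)$:

- under $\mathbf P_0$, $w\sim\mathcal N(0,S)$ and, given $w$, the $X_i$ are i.i.d. with density $H[w]$;
- under $\mathbf P_1$, $w\sim\mathcal N(a,S)$ and, given $w$, the $X_i$ are i.i.d. with density $H[w]+b\ge\frac14$.

*Step 1: comparison with the particle system.* For densities $h',h''$ with $h''\ge1/4$, Pinsker's inequality and the $\chi^2$ bound on relative entropy give
$$\|(h'\pi)^{\otimes M}-(h''\pi)^{\otimes M}\|_{\rm TV}\le\sqrt{2M}\,\|h'-h''\|.$$
Start from $m^{\otimes N}$. In the notation of Lemma 7, (9) gives
$$\|h-H[g+a]-b\|\le\|R\|+\|(g+a)^2\|.$$
By (4) and (8), $\mathbb E\|(g+a)^2\|\le Cr(1+D^2)$. So the distance between $F^M_t$ and the $X$-marginal of $\mathbf P_1$ is at most
$$C\sqrt M\big(\sqrt{\beta r}+r(1+D^2)\big)\le C\sqrt{rM\beta}\,(1+D^2)\le C\beta^{5/24}.$$

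Apply the same argument to the initial law $\pi^{\otimes N}$, with $a$ and $b$ replaced by $0$, at times $t'\to\infty$. It shows that the stationary $M$-particle marginal is within $C\beta^{5/24}$ of the $X$-marginal of $\mathbf P_0$.

*Step 2: the likelihood ratio.* Since $a=Sf$,
$$\ell:=\log\frac{d\mathbf P_1}{d\mathbf P_0}=\langle w,f\rangle-\tfrac12\langle f,Sf\rangle+\sum_{i=1}^M\log(1+y_i),\qquad y_i=\frac{b(X_i)}{H[w](X_i)}.$$
We work under $\mathbf P_0$. Given $w$, the $y_i$ are i.i.d. and centred, with $|y_i|\le2\zeta\le\frac12$. Their sum has conditional variance $V=M\pi(b^2/H[w])\le2D^2$. Hence
$$\mathbb E\Big|\sum_iy_i^2-V\Big|\le\big(M\,\mathbb Ey_1^4\big)^{1/2}\le C\zeta D,\qquad\mathbb E\sum_i|y_i|^3\le C\zeta D^2 .$$
By (4) and (9), $\mathbb E|V-V_0|\le C\sqrt r\,V_0$, and so $\mathbb E|\sqrt V-\sqrt{V_0}|\le C\sqrt rD$.

Expand $\log(1+y)=y-y^2/2+O(|y|^3)$ and apply (7) conditionally on $w$. This gives
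$$W_1\big(\ell,\ DZ-D^2/2\big)\le C(\zeta+\sqrt r)(1+D^2)\le C\sqrt\beta\,(1+D)^3\le C\beta^{1/4}.$$
The function $x\mapsto(1-e^x)_+$ is $1$-Lipschitz, and $\mathbb E(1-e^{DZ-D^2/2})_+=\Psi(D)$. Therefore
$$\|\mathbf P_1-\mathbf P_0\|_{\rm TV}=\mathbb E(1-e^\ell)_+\le\Psi(D)+C\beta^{1/4}.$$

*Step 3: conclusion.* For the system started from $m^{\otimes N}$ and the stationary system, Steps 1 and 2 give
$$\Delta_M(t)\le\Psi(D_\eta(t))+C\beta^{1/6}.$$
If $M=N$, then $\Delta_N(t+u)\le\Delta_M(t)$ by monotonicity. If $M<N$, Lemma 5(i) gives $\Delta_N(t+u)\le\Delta_M(t)+\beta^{1/4}/u$. By Lemma 6, replacing $m^{\otimes N}$ by $\eta$ costs at most $C\beta$. This proves Theorem 2. $\square$

### 4.3 Proof of Corollary 3

The operator $S/r$ is positive definite on $L^2_0$ and depends only on $Q$. So the norm $\langle v,(N^{-1}+S)^{-1}v\rangle^{1/2}$ is comparable to $\sqrt{n_0}\,\|v\|$, with constants depending only on $Q$.

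We may assume that $\beta$ is small, so that $t\ge\tau$. For $0<u\le1$ we have $v_{t-u\tau}=e^{-u\tau Q^*}v_t$, and therefore
$$|D_\eta(t-u\tau)-D_\eta(t)|\le C_Q\,u\,D_\eta(t).$$
Apply Theorem 2 at the times $t$ and $t-u\tau$, with $u=\beta^{1/8}$. Since $x\Psi'(x)$ is bounded, the first assertion follows.

By convexity, $D_\eta(t)$ is maximized by a configuration with all particles at one site. The Jordan form of $Q$ then gives
$$\max_\eta D_\eta(t)\asymp_Q\sqrt{n_0}\,t^{\kappa-1}e^{-\gamma t}\qquad(t\ge1).$$
If $n_0\to\infty$ and $t\to\infty$, then $\beta\to0$. The formula for $t_{\rm mix}$ now follows from the first assertion. $\square$

## 5. Proofs of Proposition 4 and Theorem 1(b)

From now on we consider the cycle model. Let $I=\mathbb Z_K\setminus\{0\}$. The classical identity $\sum_{\xi\in I}\sin^{-2}(\pi\xi/K)=(K^2-1)/3$ gives
$$\sum_{\xi\in I}\frac1{\rho_\xi}=\frac{K^2-1}{6(1+\theta)}\le\frac4\rho.\tag{10}$$

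**Proof of Proposition 4.** Write $m=m(\eta)$, $m_t=m(\eta_t)$ and
$$\alpha_\xi=\frac{\rho_\xi/N+r}{\rho_\xi+r}=\frac1N+\frac{p}{N(\rho_\xi+r)}.$$
By (2), $\mathbb Em_t=mP_t$, and $y(t)=\mathbb E\chi_\xi(X_1-X_2)$ solves $y'=-2\rho_\xi y+2r(1-y)$. So $\mathbb E|\hat m_t(\xi)|^2=\frac1N+(1-\frac1N)y(t)$ relaxes to $\alpha_\xi$ at rate $2(\rho_\xi+r)$. Thus
$$\mathbb E|\hat m_t(\xi)-\mathbb E\hat m_t(\xi)|^2=\big(1-e^{-2(\rho_\xi+r)t}\big)\alpha_\xi-e^{-2\rho_\xi t}\big(1-e^{-2rt}\big)|\hat m(\xi)|^2 .$$
For $\xi\in I$ this is at most $\alpha_\xi$, and it tends to $\alpha_\xi$ as $t\to\infty$. Parseval's identity gives the equality in the proposition, and (10) gives the inequality. $\square$

In the rest of the paper we rescale time so that $\rho=1$. Thus $r$ and $\rho_\xi$ stand for the former $r/\rho$ and $\rho_\xi/\rho$. We have
$$\rho_\xi\ge1\quad(\xi\in I),\qquad\sum_{\xi\in I}\rho_\xi^{-1}\le4,\qquad N^{-1}+r=\frac{1+r}n.$$

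**Proof of Theorem 1(b).** We may assume that $n$ is large. By (1), $r\le1/(n-1)$. Since $\delta(s)\le\sum_{\xi\in I}e^{-\rho_\xi s}$, we can take $\tau=4$ in Theorem 2.

We have $S\chi_\xi=(r/\rho_\xi)\chi_\xi$, so
$$D_\eta(s)^2=\sum_{\xi\in I}\frac{|\hat m(\xi)|^2e^{-2\rho_\xi s}}{N^{-1}+r/\rho_\xi}.$$
If $\xi\in I\setminus\{\pm1\}$, then $K\ge4$ and $\rho_\xi\ge4\cos^2(\pi/K)\ge2$. For $s\ge1$, the corresponding term is at most $n\rho_\xi e^{-2\rho_\xi s}\le ne^{-4(s-1)}/\rho_\xi$. Hence
$$D_\eta(s)^2=\frac{2n}{1+r}|\hat m(1)|^2e^{-2s}+O(ne^{-4s})\qquad(s\ge1).$$

Let $t\ge\frac13\log n$ and $u=n^{-1/288}$. At both times $s=t$ and $s=t-4u$ we have $\beta\le Cn^{-1/36}$ and
$$D_\eta(s)=(1+O(u))\sqrt{2n}\,|\hat m(1)|e^{-t}+O(n^{-1/6}).$$
Both $\Psi'(x)$ and $x\Psi'(x)$ are bounded. Theorem 2 therefore gives
$$\big|d_\eta(t)-\Psi\big(\sqrt{2n}\,|\hat m(1)|e^{-t}\big)\big|\le Cn^{-1/288},$$
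which is the second assertion of (b).

Since $\max_\eta|\hat m(1)|=1$, the first assertion follows for $t\ge\frac13\log n$. At earlier times, monotonicity shows that $d(t)$ and $\operatorname{erf}(\frac12\sqrt ne^{-t})$ are both within $Cn^{-1/288}$ of $1$. $\square$

## 6. Proofs of Theorem 1(a) and (c)

Part (b) has an additive error, so it says nothing when $n$ is bounded or $d(t)$ is very small. To cover these cases we estimate the hierarchy (2) directly. Recall that $\rho=1$.

Fix two exchangeable initial laws $F,\tilde F$. For $\xi\in\mathbb Z_K^k$ put
$$\varphi_k(\xi,t)=\tfrac12(F^k_t-\tilde F^k_t)(\chi_{\xi_1}\otimes\dots\otimes\chi_{\xi_k}).$$
This function is symmetric in $\xi$ and bounded by $1$ in modulus. A zero coordinate can be deleted, and $\varphi_0=0$. Define $b_0=b_{-1}=0$ and, for $k\ge1$,
$$b_k^2=\sum_{\xi\in I^k}|\varphi_k|^2,\qquad\mathcal E_k=\sum_{\xi\in I^k}(\rho_{\xi_1}+\dots+\rho_{\xi_k})|\varphi_k|^2\ \ge\ kb_k^2 .$$

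**Lemma 8.** *Let $M\le N$, and suppose $M=1$ or $rM\le4$. For $1\le k\le M$ and $t\ge1$, with $z=e^{1-t}$,*
$$b_k(t)\le B_k(t):=10^kz\big(z+\sqrt{rk}\big)^{k-1}.$$

*Proof. Step 1: an energy inequality.* By (2) and symmetry,
$$\tfrac12(b_k^2)'=-\mathcal E_k-rk(k-1)b_k^2+rk(k-1)\operatorname{Re}\sum_{\xi\in I^k}\overline{\varphi_k(\xi)}\,\varphi_{k-1}(\xi_1+\xi_2,\xi_3,\dots,\xi_k),$$
where the last term is absent for $k=1$. Apply Cauchy–Schwarz to the last sum with the weight $\rho_{\xi_1}$. The two factors satisfy
$$\sum_{\xi\in I^k}\rho_{\xi_1}|\varphi_k|^2=\frac{\mathcal E_k}k,\qquad\sum_{\xi\in I^k}\rho_{\xi_1}^{-1}|\varphi_{k-1}(\xi_1+\xi_2,\xi_3,\dots)|^2\le4(b_{k-1}^2+b_{k-2}^2).$$
Here the term $b_{k-2}^2$ comes from $\xi_1+\xi_2=0$. Hence
$$\tfrac12(b_k^2)'\le-\mathcal E_k+a_k\sqrt{\mathcal E_k},\qquad a_k=2rk^{3/2}(b_{k-1}^2+b_{k-2}^2)^{1/2}.\tag{11}$$

*Step 2: $b_k(1)\le10^k$.* If $\sum_i\rho_{\xi_i}\le\Lambda$, then $\prod_i\rho_{\xi_i}\le(\Lambda/k)^k$. So the number of such $\xi\in I^k$ is at most
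$$(\Lambda/k)^k\Big(\sum_{\xi\in I}\rho_\xi^{-1}\Big)^k\le(4\Lambda/k)^k.$$
Since $|\varphi_k|\le1$, it follows that $\mathcal E_k\ge\Lambda\big(b_k^2-(4\Lambda/k)^k\big)$. Also, (11) implies
$$(b_k^2)'\le-\mathcal E_k+a_k^2\le-\mathcal E_k+64k(b_{k-1}^2+b_{k-2}^2).$$
Take $\Lambda=3k/t$ and put $y_k=t^{2k}b_k^2$, with $y_0=y_{-1}=0$. For $0<t\le1$ we obtain
$$y_k'\le k\big(-y_k+3\cdot12^k+64(y_{k-1}+y_{k-2})\big),\qquad y_k(0)=0 .$$
Thus $y_k^*=\sup_{[0,1]}y_k$ satisfies $y^*_k\le3\cdot12^k+64(y^*_{k-1}+y^*_{k-2})$. By induction, $y_k^*\le100^k$.

*Step 3: times $t\ge1$.* For $k=1$ we have $a_1=0$, so (11) gives $b_1\le10z=B_1$.

Let $k\ge2$, and assume the lemma for smaller indices. Put $\sigma=\sqrt{rk}\le2$ and $w=z+\sigma$. Then $b_{k-1}\le B_k/(10w)$ and $b_{k-2}\le B_k/(100w^2)$. Therefore
$$\sqrt k\,a_k\le2k\sigma^2B_k\Big(\frac1{10w}+\frac1{100w^2}\Big)\le0.42\,kB_k\frac\sigma w<(k-1)B_k\frac\sigma w=B_k'+kB_k .\tag{12}$$

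By Step 2, $b_k(1)<B_k(1)$. Suppose there is a first time at which $b_k=B_k$. At that time $\sqrt{\mathcal E_k}\ge\sqrt kB_k\ge a_k$, by (12). The function $x\mapsto-x^2+a_kx$ decreases for $x\ge a_k/2$. So (11) and (12) give
$$b_k'\le-kB_k+\sqrt k\,a_k<B_k'.$$
This is impossible at a first contact time. $\square$

**Proof of Theorem 1(a).** Put $\varepsilon_0=10^{-4}$ and
$$M_0=\max\big\{\lfloor\varepsilon_0/r\rfloor,\ \lceil\sqrt{2/r}\,\rceil\big\},\qquad M=\min\{N,M_0\}.$$
This choice has the following properties.

- We have $M_0\asymp1+1/r$, so $cn\le M\le Cn$ by (1).
- We have $rM_0\ge\varepsilon_0/2$ and $rM_0(M_0+1)\ge2$.
- If $r\ge2$, then $M_0=1$. Otherwise $rM_0\le\max\{\varepsilon_0,\sqrt{2r}+r\}\le4$. In both cases Lemma 8 applies.
- If $rM_0>\varepsilon_0$, then $r\ge c$, and hence $M_0\le C$.

Let $F$ start from $\eta$, and let $\tilde F$ be stationary. Put $\psi_t=(F^M_t-\tilde F^M_t)/(2\pi^{\otimes M})$. In this proof norms are taken with respect to $\pi^{\otimes M}$, so $\Delta_M(t)=\|\psi_t\|_1$.

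Define $t_0>1$ by $Me^{2(1-t_0)}=\varepsilon_0$. For $t\ge t_0$, Parseval's identity and Lemma 8 give
$$\|\psi_t\|_2^2=\sum_{k=1}^M\binom Mkb_k^2\le100Mz^2\sum_{k=1}^M\frac{(200\varepsilon_0+200\,rMk)^{k-1}}{k!}.$$
If $rM\le\varepsilon_0$, the $k$-th term of the last sum is at most $(400e\varepsilon_0)^{k-1}$, so the sum is at most $2$. Otherwise $M\le C$, and either $M=1$ or $rM\le4$, so the sum is again bounded. Thus
$$\|\psi_t\|_2\le C\sqrt Me^{-t}\qquad(t\ge t_0).\tag{13}$$

*Upper bound.* For $t\le t_0$ we have $\sqrt Me^{-t}\ge c$. Together with (13), this gives $\Delta_M(t)\le C\sqrt Me^{-t}$ for all $t\ge0$. If $M<N$, then $M=M_0$, and we apply Lemma 5(ii) with $a=1$. In either case $d_\eta(t)=\Delta_N(t)\le C\sqrt ne^{-t}$.

*Lower bound.* Start all the particles at $0$, and let $W=M^{-1/2}\sum_{i\le M}\chi_1(x_i)$. Under $\pi^{\otimes M}$ the terms $\chi_1(x_i)$ are independent, centred and of modulus one, so $\|W\|_4^4\le3$. By (2) with $k=1$, we have $|F^M_t(W)|=\sqrt Me^{-t}$ and $\tilde F^M_t(W)=0$. Hölder's inequality gives
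$$\tfrac12\sqrt Me^{-t}\le\|W\|_4\,\|\psi_t\|_{4/3}\le3^{1/4}\,\|\psi_t\|_1^{1/2}\,\|\psi_t\|_2^{1/2}.$$
By (13), $d(t)\ge\Delta_M(t)\ge c\sqrt Me^{-t}\ge c\sqrt ne^{-t}$ for $t\ge t_0$. For $t\le t_0$, we have $d(t)\ge d(t_0)\ge c$. $\square$

**Proof of Theorem 1(c).** We return to the original time scale. If $n\to\infty$, part (b) gives the stated formula for $t_{\rm mix}(\varepsilon)$, and hence cutoff.

Suppose instead that $n$ is bounded along a subsequence. Along it, (a) shows that $\rho\,t_{\rm mix}(1/4)$ is bounded. Since $n\ge1$, (a) also gives $\rho\,t_{\rm mix}(\varepsilon)\ge\log(c/\varepsilon)$. For a small fixed $\varepsilon$, the ratio $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1/4)$ therefore stays above $2$, and there is no cutoff.

The equivalent condition on $N,K,p,\theta$ follows from (1) and $\rho\asymp(1+\theta)K^{-2}$. $\square$
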